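\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}
\numberwithin{equation}{section}
\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{[\N]^\N}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}
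\title{A short proof that binary triple homogeneity\\ needs three binary pair stages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-2em}
\begin{abstract}
Goto proved that three sequential copies of the homogeneity relation
\(\Hom^2_2\) admit a Borel--Tukey morphism to \(\Hom^3_2\), while
\(\Hom^2_k;\Hom^2_2\) admits none for any finite \(k\). We give a short
proof that uses no forcing, absoluteness, or computability theory. The
first response is chosen without looking at the final response map,
which can then be treated as a function of one variable. The lower bound
holds for a Baire measurable first query, an arbitrary second query, and
a response map that is Borel in its second argument. We also prove Goto's
classification of one-stage morphisms directly.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

By Ramsey's theorem, an \(m\)-coloring of the \(r\)-element subsets of
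\(\N\) is constant on the \(r\)-element subsets of some infinite set. The
problem of finding such a set, up to a finite error, is described by a
relation \(\Hom^r_m\). For \(r,m\ge2\) these relations all have the same
cardinal invariant, \(\max\{\mathfrak r_\sigma,\mathfrak d\}\)
\cite{Blass}. Borel morphisms give a finer comparison. Mildenberger
\cite{Mildenberger} showed that they cannot increase the number of colors
when \(r=1\). Goto \cite{Goto} classified them at all arities and, as his
main result, found how many successive uses of \(\Hom^2_2\) are needed to
solve \(\Hom^3_2\). The purpose of this paper is to simplify his proofs.

We follow his notation. Natural numbers start at \(0\), and intervals are
intervals of natural numbers. The sets \([A]^r\), \([A]^{<\infty}\), and
\([A]^\N\) consist of the \(r\)-element, finite, and infinite subsets of
\(A\). The increasing enumeration of an infinite set \(A\) is \(e_A\), and
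\(u<v\) means that all of \(u\) lies below all of \(v\). Let
\(\Ccal^r_m\) be the compact space of maps
\([\N]^r\to\{0,\ldots,m-1\}\). We list the arguments of a coloring in
increasing order. A set \(A\) is \emph{homogeneous} for \(c\in\Ccal^r_m\)
if \(c\) is constant on \([A]^r\). An infinite set is \emph{almost
homogeneous}, written \(cH^r_mA\), if it has a cofinite homogeneous subset.
Put \(\Hom^r_m=(\Ccal^r_m,\X,H^r_m)\).

We write
\(\Hom^{r_1}_{m_1};\cdots;\Hom^{r_\ell}_{m_\ell}\to_{\BT}\Hom^s_n\)
if there are Borel \emph{queries}
\(\alpha_i:\Ccal^s_n\times(\X)^{i-1}\to\Ccal^{r_i}_{m_i}\) and a Borel
\emph{response map} \(\Gamma:(\X)^\ell\to\X\) such that
\[
 \bigwedge_{i=1}^{\ell}\alpha_i(c,A_1,\ldots,A_{i-1})\,H^{r_i}_{m_i}A_i
 \quad\Longrightarrow\quad c\,H^s_n\,\Gamma(A_1,\ldots,A_\ell)
\]
for all \(c,A_1,\ldots,A_\ell\). We prove every part of
\cite[Theorem~1.1]{Goto}.

\begin{theorem}[Goto]\label{thm:overview}
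Let \(k,r,s\ge1\) and \(m,n\ge2\) be integers.
\begin{enumerate}
\item (Theorem~\ref{thm:classification})
 \(\Hom^r_m\to_{\BT}\Hom^s_n\) if and only if \(r>s\), or \(r=s\) and
 \(m\ge n\).
\item (Theorem~\ref{thm:three})
 \(\Hom^2_2;\Hom^2_2;\Hom^2_2\to_{\BT}\Hom^3_2\).
\item (Theorem~\ref{thm:two}) \(\Hom^2_2;\Hom^2_3\to_{\BT}\Hom^3_2\).
\item (Theorem~\ref{thm:two}) \(\Hom^2_2;\Hom^2_2\to_{\BT}\Hom^2_k\).
\item (Theorem~\ref{thm:negative})
 \(\Hom^2_k;\Hom^2_2\not\to_{\BT}\Hom^3_2\), even if the second query may
 be an arbitrary map.
\end{enumerate}
\end{theorem}

The main result consists of (2) and (5), and its difficulty lies in (5).
Goto first normalizes \(\Gamma(A,B)\) in both variables, using Mathias
forcing and Shoenfield absoluteness. He then builds \(A\) against
\(\Gamma\), using Seetapun's cone avoidance theorem and two hierarchies of
norms. We reverse the order. From the first query alone we construct a
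single set \(A\) that answers it for a large family of target colorings
(Proposition~\ref{prop:first}). We then examine the one-variable map
\(\Gamma(A,\cdot)\) and pick a member of the family that defeats it
(Proposition~\ref{prop:second}). None of the tools just listed is needed,
and \(\Gamma\) may depend arbitrarily on \(A\). The whole proof of (5) is
in Sections~\ref{sec:normalization} and~\ref{sec:negative}. For (1), a
short induction replaces Goto's appeal to Patey's color separation theorem
\cite{Patey}.

Several ingredients come from earlier work. All the positive morphisms are
Goto's, and we include them for completeness. The two lemmas of
Section~\ref{sec:normalization} are variants of his online normalization
and his coloring cube lemma \cite[Section~2]{Goto}. The first is also
related to the canonization theorem of Pr\"omel and Voigt \cite{PV}, and
the second uses the standard description of comeager sets by interval
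partitions \cite[Section~5]{Blass}. The arrangement into rows and blocks,
and the two ways of defeating the second query, follow
\cite[Section~6]{Goto}. The same combinatorics underlies the two-color
Ramsey property of the ideal \(\widetilde{\mathcal{ED}}\) of Hru\v s\'ak,
Meza-Alc\'antara, Th\"ummel, and Uzc\'ategui \cite{HMTU}. Our new step,
Proposition~\ref{prop:first}, uses the Galvin--Glazer method (see
\cite{HS}), with families of idempotents of the kind used by Furstenberg
and Katznelson \cite{FK} and Gowers \cite{Gowers}.

\section{Normalization lemmas}\label{sec:normalization}

Apart from Ramsey's theorem, the paper relies on three classical facts.
\begin{itemize}
\item If \(R\) is infinite, a Borel map from \([R]^\N\) to a finite set is
 constant on \([R']^\N\) for some infinite \(R'\subseteq R\)
 (Galvin--Prikry \cite{GP}).
\item A Baire measurable map between Polish spaces has a continuous
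 restriction to some dense \(G_\delta\) set \cite[Theorem~8.38]{Kechris}.
\item A nonempty compact Hausdorff semigroup in which every map
 \(\xi\mapsto\xi\zeta\) is continuous contains an idempotent
 (Ellis--Numakura; see \cite[Theorem~2.5]{HS}).
\end{itemize}

The first lemma says that, on a suitable set, a long stretch of input
forces a Borel map to produce output nearby.

\begin{lemma}[Large sets]\label{lem:large}
Let \(R\subseteq\N\) be infinite and let \(\beta:[R]^\N\to\X\) be Borel.
There are an infinite \(M\subseteq R\), pairwise disjoint finite intervals
\(J_x\ni x\) for \(x\in M\), and a family of nonempty finite subsets of
\(M\), called \emph{large}, such that:
\begin{enumerate}
\item every infinite subset of \(M\) has a large initial segment;
\item if \(F_0<F_1<\cdots\) are large and \(B=\bigcup_nF_n\), then each
 \(F_n\) has at least two elements \(x\) with
 \(\beta(B)\cap J_x\ne\varnothing\).
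\end{enumerate}
\end{lemma}
\begin{proof}
Start with \(R_0=R\). Given \(R_n\), let \(m_n=\min R_n\), and use
Galvin--Prikry to find an infinite \(R_{n+1}\subseteq R_n\setminus\{m_n\}\)
such that, for each \(t\subseteq\{m_0,\ldots,m_n\}\), the set
\(\beta(t\cup C)\cap[0,m_n]\) is the same for all \(C\in[R_{n+1}]^\N\).
Put \(L=\{m_n:n\in\N\}\). For infinite \(B\subseteq L\) and every \(n\),
\begin{equation}\label{eq:prefix}
 \beta(B)\cap[0,m_n]\text{ depends only on }B\cap[0,m_n].
\end{equation}
Extend \(\beta\) to the finite subsets of \(L\) in the unique way that
preserves \eqref{eq:prefix}.

For \(n\ge1\), let \(J_{m_n}=(m_{n-1},h_n]\), where \(h_n\ge m_n\) is so
large that, for each \(t\subseteq\{m_0,\ldots,m_n\}\), this interval
contains the first element of \(\beta(t)\) above \(m_n\), if there is one.
Choose an infinite \(M\subseteq L\setminus\{m_0\}\) whose intervals are
pairwise disjoint. For \(B\in[M]^\N\), put
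\[
 \gamma(B)=\{x\in B:\beta(B)\cap J_x\ne\varnothing\}.
\]
If \(m_n\) is the successor of \(x\) in \(M\), then
\(J_x\subseteq[0,m_{n-1}]\). By \eqref{eq:prefix}, whether
\(x\in\gamma(B)\) therefore depends only on \(B\cap[0,x]\).

The set \(\gamma(B)\) is infinite. Indeed, take an arbitrarily large
\(z\in\beta(B)\) and consecutive elements \(x<m_n\) of \(B\) with
\(x<z\le m_n\). If \(z>m_{n-1}\), then \(m_n\in\gamma(B)\). Otherwise
\(\beta(B)\) and \(\beta(B\cap[0,x])\) agree on \([0,z]\), so they have the
same first element above \(x\). That element lies in \(J_x\), and
\(x\in\gamma(B)\).

Call a nonempty finite \(F\subseteq M\) large if \(|\gamma(B)\cap F|\ge2\)
whenever \(B\in[M]^\N\) and \(B\cap[\min F,\max F]=F\). Then (2) holds.
For (1), let \(Z\in[M]^\N\). For each of the finitely many
\(t\subseteq M\cap[0,\min Z)\), pick two points of \(\gamma(t\cup Z)\cap Z\).
Any finite initial segment of \(Z\) containing all these points is large.
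\end{proof}

The second lemma makes a query continuous. We use two copies of the space
of colorings, so that we need not know in advance where the output will lie.

\begin{lemma}[Two continuous copies]\label{lem:copies}
Let \(\alpha:\Ccal^3_2\to\Ccal^2_k\) be Baire measurable. There are a
partition \(\N=Y_0\cup Y_1\) and maps
\(\Psi_0,\Psi_1:\Ccal^3_2\to\Ccal^3_2\) such that, for \(i=0,1\), the map
\(\alpha\circ\Psi_i\) is continuous and \(\Psi_i(c)\) agrees with \(c\) on
\([Y_i]^3\) for all \(c\).
\end{lemma}
\begin{proof}
Take dense open sets \(O_0\supseteq O_1\supseteq\cdots\) such that the
restriction of \(\alpha\) to \(\bigcap_nO_n\) is continuous. Choose
\(0=t_0<t_1<\cdots\) and \(c^*\in\Ccal^3_2\) so that \(O_n\) contains every
coloring that agrees with \(c^*\) on the triples with maximum in
\([t_n,t_{n+1})\). To do this at stage \(n\), run through the finitely many
colorings of the triples below \(t_n\). For each, extend the finite part of
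\(c^*\) chosen at this stage so that the two together guarantee membership
in \(O_n\).

Let \(Y_i\) be the union of the intervals \([t_n,t_{n+1})\) with
\(n\equiv i\pmod2\). Let \(\Psi_i(c)\) agree with \(c\) on the triples with
maximum in \(Y_i\), and with \(c^*\) on the others. Then \(\Psi_i\) is
continuous, and its values lie in infinitely many \(O_n\), hence in all.
\end{proof}

\section{One-stage classification}\label{sec:classification}

\begin{theorem}\label{thm:classification}
Let \(r,s\ge1\) and \(m,n\ge2\). Then \(\Hom^r_m\to_{\BT}\Hom^s_n\) if
\(r>s\), or if \(r=s\) and \(m\ge n\). In all other cases there is no
morphism with a Borel response map, even with an arbitrary query.
\end{theorem}

The next lemma reduces the negative part to a pigeonhole argument at arity
one. As in the Erd\H os--Rado proof of Ramsey's theorem, and in
\cite{Patey}, we lower the arity by making colors independent of the last
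point.

\begin{lemma}\label{lem:min}
For \(r\ge1\) and \(n\ge2\) there is \(c_r\in\Ccal^r_n\) with the following
property. For every finite coloring \(d\) of \([\N]^r\), there are an
infinite set \(X\) and functions \(\bar c,\bar d\) on \(X\) such that
\(\bar c\) takes each of the \(n\) values infinitely often and
\[
 c_r(u)=\bar c(\min u),\qquad d(u)=\bar d(\min u)\qquad(u\in[X]^r).
\]
\end{lemma}
\begin{proof}
Take \(c_1(x)=x\bmod n\). Given \(c_r\), fix a dense sequence
\((\rho_z)_{z\in\N}\) in \(\Ccal^r_n\) and put
\(c_{r+1}(u\cup\{z\})=\rho_z(u)\) for \(z>\max u\). Call \(R\subseteq\N\)
\emph{thick} if \(\{\rho_z:z\in R\}\) is somewhere dense. Thick sets are
infinite, and every finite partition of a thick set has a thick piece.

Let \(d\) be a finite coloring of \([\N]^{r+1}\). We choose
\(x_0<x_1<\cdots\) and thick sets \(\N=R_0\supseteq R_1\supseteq\cdots\),
writing \(x[u]=\{x_i:i\in u\}\). At stage \(t\), take a basic open set \(O\)
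in which \(\{\rho_z:z\in R_t\}\) is dense, and take \(x_t\in R_t\) above all
numbers in the coordinates defining \(O\). The conditions
\(\rho(x[u])=c_r(u)\), for \(u\in[\N]^r\) with \(\max u=t\), define a
nonempty open subset of \(O\). So the \(z\in R_t\) above \(x_t\) for which
\(\rho_z\) satisfies them form a thick set. Let \(R_{t+1}\) be a thick subset
of it on which \(d(x[u]\cup\{z\})\) has a constant value \(d'(u)\) for each
such \(u\). Then
\[
 c_{r+1}(x[u]\cup\{x_t\})=c_r(u),\qquad d(x[u]\cup\{x_t\})=d'(u)
 \qquad(t>\max u).
\]
If \(X'\) works for \(c_r\) and \(d'\), then \(x[X']\) works for
\(c_{r+1}\) and \(d\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
\emph{The positive cases.} The response map is the identity. If \(r=s\) and
\(m\ge n\), query \(c\) itself. If \(r>s\), give an \(r\)-set color \(0\)
when it is \(c\)-homogeneous and color \(1\) otherwise. An infinite
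homogeneous set for this query has color \(0\), by Ramsey's theorem. Two of
its \(s\)-subsets that differ in one point lie in a common \(r\)-subset, so
they have the same \(c\)-color. Hence the set is \(c\)-homogeneous.

\step{Equal arity and \(m<n\).} Let \(\alpha\) be any query and \(\beta\) a
Borel response map. Apply Lemma~\ref{lem:large} to \(\beta\), and transfer
\(c_r\) to \(M\) along \(e_M\). Let \(c\in\Ccal^r_n\) give the color
\(c_r(u)\) to every set consisting of one point from each \(J_x\),
\(x\in u\), where \(u\in[M]^r\). Color all other sets \(0\).
Lemma~\ref{lem:min}, applied to \(d=\alpha(c)\restr[M]^r\), gives
\(X\subseteq M\) and \(\bar c,\bar d\). Since \(m<n\), there are infinite
\(U,V\subseteq X\) on which \(\bar c\) has different constant values and
\(\bar d\) has the same constant value. Let \(B\) be a union of large sets
\(F_0<F_1<\cdots\) taken alternately from \(U\) and \(V\). Then \(B\) is
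homogeneous for \(\alpha(c)\). But \(\beta(B)\) meets \(J_x\) for infinitely
many \(x\in U\) and infinitely many \(x\in V\), so each of its tails carries
two \(c\)-colors.

\step{The case \(r<s\).} Composing a morphism with
\(\Hom^s_n\to_{\BT}\Hom^r_{m+1}\) would contradict the preceding case.
\end{proof}

\section{\texorpdfstring{\(\Hom^2_2;\Hom^2_2;\Hom^2_2\longrightarrow_{\BT}\Hom^3_2\)}{Three binary stages suffice}}
\label{sec:three}

Goto's three sequential morphisms begin with the same query. Let
\(c\in\Ccal^{r+1}_n\). For \(z\in\N\), define \(c^z\in\Ccal^r_n\) by
\(c^z(u)=c(u\cup\{z\})\) if \(z>\max u\), and \(c^z(u)=0\) otherwise. Order
\(\Ccal^r_n\) lexicographically along a fixed enumeration of \([\N]^r\), and
define a binary query by
\[
 \alpha_1(c)(x,y)=0\quad\Longleftrightarrow\quad c^x\le_{\rm lex}c^y.
\]
Suppose that \(\alpha_1(c)H^2_2A\). Then \((c^z)_{z\in A}\) is eventually
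monotone, so its coordinates become constant one after another. Thus
\[
 \lambda(u)=\lim_{z\to\infty}c(e_A[u\cup\{z\}])\qquad(u\in[\N]^r)
\]
exists. Call a pair \(y<z\) \emph{far} if
\(c(e_A[u\cup\{z'\}])=\lambda(u)\) for all \(u\in[\N]^r\) with
\(\max u\le y\) and all \(z'\ge z\). For each \(y\), this holds for all
sufficiently large \(z\), so every infinite set contains a far pair. By
definition,
\begin{equation}\label{eq:far}
 \begin{gathered}
 \text{if \(D\) is \(\lambda\)-homogeneous and all its pairs are far,}\\
 \text{then \(e_A[D]\) is \(c\)-homogeneous.}
 \end{gathered}
\end{equation}
The map \(\alpha_1\) is Borel. On the Borel set of pairs \((c,A)\) with
\(\alpha_1(c)H^2_2A\), both \(\lambda\) and the set of far pairs are Borel
functions of \((c,A)\). Off this set, let all later queries be constantly
\(0\). The maps in the next two theorems are then total and Borel.

\begin{theorem}\label{thm:three}
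\(\Hom^2_2;\Hom^2_2;\Hom^2_2\to_{\BT}\Hom^3_2\).
\end{theorem}
\begin{proof}
Take \(r=n=2\), and let the second query be \(\lambda\). Given the second
response \(B\), the third query gives \((i,j)\) color \(0\) exactly when
\((e_B(i),e_B(j))\) is far. An almost homogeneous set \(C\) for this query
has eventual color \(0\). If all three responses are valid,
\eqref{eq:far} applies to a tail of \(e_B[C]\). So
\(\Gamma(A,B,C)=e_A[e_B[C]]\) works.
\end{proof}

\section{Two-stage morphisms}\label{sec:two}

\begin{theorem}\label{thm:two}
\(\Hom^2_2;\Hom^2_3\to_{\BT}\Hom^3_2\), and
\(\Hom^2_2;\Hom^2_2\to_{\BT}\Hom^2_k\) for every \(k\ge1\).
\end{theorem}
\begin{proof}
Use the first query of Section~\ref{sec:three} and \(\Gamma(A,B)=e_A[B]\).
For the first morphism, take \(r=n=2\). The second query colors far pairs by
\(\lambda\) and all other pairs by \(2\). No infinite set is homogeneous in
color \(2\). For the second morphism, take \(r=1\) and \(n=k\). The second
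query gives \((y,z)\) color \(0\) exactly when it is far and
\(\lambda(y)=\lambda(z)\). Since \(\lambda\) has finite range, no infinite set
is homogeneous in color \(1\). In both cases \eqref{eq:far} applies to a tail
of any valid second response.
\end{proof}

\section{\texorpdfstring{\(\Hom^2_k;\Hom^2_2\not\longrightarrow_{\BT}\Hom^3_2\)}{A pair stage followed by a binary pair stage does not suffice}}
\label{sec:negative}

\subsection{Hard colorings}

Fix a map \(g:\N\to\N\) that takes every value infinitely often, and a
nonprincipal ultrafilter \(\U\) on \(\N\). For any ultrafilter \(\xi\), the
expression \((\forall^\xi x)\,P(x)\) means \(\{x:P(x)\}\in\xi\).

\begin{definition}\label{def:hard}
Let \(f:\N\to\N\). A coloring \(c\in\Ccal^3_2\) is \emph{\(f\)-hard} if there
are nonempty finite intervals \(I_0<I_1<\cdots\), called \emph{blocks}, such
that \(\max I_t\ge f(\min I_t)\) for all \(t\) and the following holds. Call
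\(W_i=\bigcup_{g(t)=i}I_t\) the \(i\)th \emph{row}. If \(Z\) is almost
homogeneous for \(c\), then only finitely many blocks, and only finitely many
rows, contain more than one point of \(Z\).
\end{definition}

We show that a continuous first query has a single response that is valid for
some \(f\)-hard coloring, whatever \(f\) is. We then show that a binary second
stage fails on all \(f\)-hard colorings for a suitable \(f\).

\subsection{\texorpdfstring{The colorings \(c_w\) and the ultrafilters \(q_b\)}{The colorings and the ultrafilters}}

Fix \(k\ge1\). A \emph{letter of level \(j\)}, for \(1\le j\le k\), is an
element of \(\Sigma_j=\{j\}\times\N\). Assign a letter to each natural number,
using every letter infinitely often. The level of a number is the level of its
letter. Let \(S=[\N]^{<\infty}\). For nonempty \(u\in S\), take the elements of
\(u\) of highest level, and let \(\pi(u)\) be the letter of the least of them.
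Put \(\pi(\varnothing)=(0,0)\), of level \(0\). For \(w\subseteq\N\), define
\(c_w\in\Ccal^3_2\) by
\begin{equation}\label{eq:cw}
 c_w(x,y,z)=1\quad\Longleftrightarrow\quad
 \pi(w\cap[x,y))<_{\rm lex}\pi(w\cap[y,z)).
\end{equation}
The map \(w\mapsto c_w\) is continuous.

The ultrafilters on \(S\) form a compact Hausdorff space, and we identify
\(u\in S\) with its principal ultrafilter. The product defined by
\[
 X\in\xi\zeta\quad\Longleftrightarrow\quad
 (\forall^\xi u)(\forall^\zeta v)\ u\cup v\in X
\]
is associative and continuous in \(\xi\). We often use it in the form
\begin{equation}\label{eq:product}
 X\in\xi\zeta\quad\Longleftrightarrow\quad\{u:X\in u\zeta\}\in\xi.
\end{equation}
Let \(T_j\) consist of the \(\xi\) such that, for each \(N\), \(\xi\)-almost
every set contains only numbers above \(N\) of level at most \(j\). Then
\(T_0\subseteq\cdots\subseteq T_k\) are closed subsemigroups, and \(T_0\)
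consists of the identity \(\varnothing\). Write \(\pi(\xi)=b\) if
\(\pi^{-1}(b)\in\xi\). For \(b\in\Sigma_j\), the definition of \(\pi\) gives
\begin{equation}\label{eq:pi}
 \pi(\xi)=b\quad\Longrightarrow\quad\pi(\zeta\xi\zeta')=b
 \qquad(\zeta\in T_{j-1},\ \zeta'\in T_j).
\end{equation}

\begin{lemma}\label{lem:idempotents}
There are \(q_b\in T_j\), for \(1\le j\le k\) and \(b\in\Sigma_j\), such that
\(\pi(q_b)=b\), and \(q_aq_b=q_a\) whenever the level of \(b\) is at most that
of \(a\).
\end{lemma}
\begin{proof}
We use induction on \(j\), writing \(\eta_0=\varnothing\) and
\(\eta_j=q_{(j,0)}\). The set \(T_j\eta_{j-1}\) is a closed left ideal of
\(T_j\). By compactness and Zorn's lemma, it includes a minimal nonempty closed
left ideal \(L\). For \(b\in\Sigma_j\), the set \(\{\xi\in L:\pi(\xi)=b\}\) is a
closed subsemigroup, by \eqref{eq:pi}. It is nonempty: multiply any element of
\(L\) on the left by a nonprincipal ultrafilter concentrated on the singletons
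with letter \(b\). Let \(q_b\) be an idempotent in it. Minimality gives
\(L=T_jq_b\), so \(\xi q_b=\xi\) for all \(\xi\in L\). The same equation holds for
\(b\) of lower level, since then \(\eta_{j-1}q_b=\eta_{j-1}\) and
\(L\subseteq T_j\eta_{j-1}\).
\end{proof}

Keep the notation \(\eta_j\), and call \(\xi\) \emph{\(j\)-stable} if
\(\xi\eta_j=\xi\). Such a \(\xi\) satisfies \(\xi q_b=\xi\) for every letter \(b\)
of level at most \(j\), and so is \(i\)-stable for all \(i\le j\). Every product
ending in \(q_b\), with \(b\in\Sigma_j\), is \(j\)-stable.

\subsection{\texorpdfstring{The first response \(A\)}{The first response}}

\begin{proposition}\label{prop:first}
For every continuous \(p:\Ccal^3_2\to\Ccal^2_k\) there is an infinite set \(A\)
such that, for every \(f:\N\to\N\), the set \(A\) is homogeneous for \(p(c)\) for
some \(f\)-hard coloring \(c\).
\end{proposition}

There are \(k+1\) levels, counting \(0\), and only \(k\) colors. We will find two
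levels \(\ell<m\) that \(p\) does not distinguish. Each gap of \(A\) can then be
filled with a piece of \(w\) of either level, without affecting homogeneity. A
piece of level \(\ell\) continues the current block and a piece of level \(m\)
ends it, so the lengths of the blocks can be chosen after \(A\).

\begin{proof}
\emph{States.}
For each \(x\in\N\), the sets
\[
 C^\varepsilon_x=\{u\in S:(\forall^\U y)\ p(c_u)(x,y)=\varepsilon\}
 \qquad(\varepsilon<k)
\]
partition \(S\). The \emph{color} of an ultrafilter \(\xi\) on \(S\) is the unique
\(\varepsilon\) such that \((\forall^\U x)\ C^\varepsilon_x\in\xi\).

A \emph{state} is a tuple \(\sigma=(u,b_1,\ldots,b_k)\) with \(u\in S\) and
\(b_j\in\Sigma_j\). We also put \(b_0=(0,0)\). Think of \(u\) as the part of \(w\)
built so far, and of \(b_j\) as the value of \(\pi\) on the next piece, should
that piece have level \(j\). Define ultrafilters
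\[
 \sigma_0=u,\qquad\sigma_j=uq_{b_1}\cdots q_{b_j}\quad(1\le j\le k).
\]
Each \(\sigma_j\) is \(j\)-stable. Say that \(\sigma\) has \emph{type}
\((\ell,m,\varepsilon)\) if \(\ell<m\) and both \(\sigma_\ell\) and \(\sigma_m\) have
color \(\varepsilon\). By the pigeonhole principle, every state has at least one
type.

We select a type that can be maintained throughout the construction. For each
type \(\tau\), define subsets of \(S\) by
\begin{align*}
 G^\tau_0(b_1,\ldots,b_k)&=\{u:(u,b_1,\ldots,b_k)\text{ has type }\tau\},\\
 G^\tau_j(b_{j+1},\ldots,b_k)&=\{u:G^\tau_{j-1}(b,b_{j+1},\ldots,b_k)\in u\eta_j
   \text{ for infinitely many }b\in\Sigma_j\}.
\end{align*}
There are finitely many types, so induction on \(j\) shows that the sets
\(G^\tau_j(b_{j+1},\ldots,b_k)\) cover \(S\) as \(\tau\) varies. Fix
\(\tau=(\ell,m,\varepsilon)\) with \(G^\tau_k\in\eta_k\). From now on we omit the
superscripts \(\tau\) and \(\varepsilon\), and we write \(G_j\) for
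\(G_j(b_{j+1},\ldots,b_k)\) when the letters are understood.

Call a state \emph{good} if \(G_j\in\sigma_j\) for \(0\le j\le k\). A good state
has type \(\tau\), by the case \(j=0\). Given \(b_{j+1},\ldots,b_k\), call
\(b\in\Sigma_j\) \emph{available at \(\xi\)} if
\(G_{j-1}(b,b_{j+1},\ldots,b_k)\in\xi\).

\begin{claim}\label{clm:complete}
Let \(0\le j\le k\), let \(b_{j+1},\ldots,b_k\) be given, and let \(\xi\) be
\(j\)-stable. Suppose that \(X\in\xi\) and \(X\subseteq G_j\). Then these letters
can be completed to a state \(\sigma\) such that
\[
 X\cap G_i\in\sigma_i\qquad(0\le i\le j).
\]
If \(j\ge1\), we can also make \(b_j\) available at \(\sigma_j\). In doing so, we
may either prescribe \(b_j\) to be any letter available at \(\xi\), or require it
to avoid a given finite set.
\end{claim}
\begin{claimproof}
For \(j=0\), take any \(u\in X\). Let \(j\ge1\). We first find a \(j\)-stable
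\(\zeta\) containing \(X\) and a letter \(b_j\) available at \(\zeta\). If \(b_j\)
is prescribed, take \(\zeta=\xi\). Otherwise, \(\xi\eta_j=\xi\) and
\eqref{eq:product} give \(v\in X\) with \(X\in v\eta_j\), and we take
\(\zeta=v\eta_j\). Since \(v\in G_j\), infinitely many letters are available at
\(\zeta\), and we choose \(b_j\) among them outside the given finite set.

Now \(Y=X\cap G_{j-1}\) belongs to \(\zeta=\zeta q_{b_j}\). Hence so does
\(Y'=\{v\in Y:Y\in vq_{b_j}\}\). The induction hypothesis for \(\zeta\) and \(Y'\)
gives a state \(\sigma\) with \(Y'\cap G_i\in\sigma_i\) for all \(i<j\). From
\(Y'\in\sigma_{j-1}\) we get \(Y\in\sigma_{j-1}q_{b_j}=\sigma_j\). This proves
both the case \(i=j\) and the availability of \(b_j\).
\end{claimproof}

\begin{claim}\label{clm:step}
Let \(\sigma=(u,b_1,\ldots,b_k)\) be good, let \(u\subseteq[0,N)\), and let
\(K_i\in\sigma_i\) for \(0\le i\le k\). For each \(0\le j\le k\) there is a good
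state \(\sigma'=(u',b'_1,\ldots,b'_j,b_{j+1},\ldots,b_k)\) such that
\[
 u'\cap[0,N)=u,\qquad\pi(u'\setminus u)=b_j,\qquad
 K_{\max(i,j)}\in\sigma'_i\quad(0\le i\le k).
\]
If \(j\ge1\), we can make \(b'_j\) available at \(\sigma'_j\), and either prescribe
it to be any letter available at \(\sigma_j\) or make it avoid a given finite set.
\end{claim}
\begin{claimproof}
As \(\sigma\) is good, we may assume that \(K_i\subseteq G_i\) for all \(i\). Let
\(X\) be the set of \(v\in K_j\) such that
\[
 v\cap[0,N)=u,\qquad\pi(v\setminus u)=b_j,\qquad
 K_i\in vq_{b_{j+1}}\cdots q_{b_i}\quad(j<i\le k).
\]
The product \(q_{b_1}\cdots q_{b_j}\) lies in \(T_j\) and has \(\pi\)-value
\(b_j\), by \eqref{eq:pi}. So the first two conditions hold for
\(\sigma_j\)-almost all \(v\). The third does too, by \eqref{eq:product}. Thus
\(X\in\sigma_j\), and Claim~\ref{clm:complete} with \(\xi=\sigma_j\) gives a
state \(\sigma'\). For \(i\le j\) we have \(X\in\sigma'_i\), so \(u'\in X\) and
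\(K_j\in\sigma'_i\). For \(i>j\), the fact that \(X\in\sigma'_j\) gives
\(K_i\in\sigma'_i\), by \eqref{eq:product}. Goodness at the levels \(i\le j\)
comes from Claim~\ref{clm:complete}, and at the levels \(i>j\) from
\(K_i\subseteq G_i\).
\end{claimproof}

\step{Construction of \(A\).}
We choose numbers \(a_0<N_0<a_1<N_1<\cdots\) and a good state
\(\sigma^s=(u^s,b^s_1,\ldots,b^s_k)\) for each finite sequence \(s\) with entries
in \(\{\ell,m\}\). The initial state comes from Claim~\ref{clm:complete} with
\(j=k\), \(\xi=\eta_k\), and \(X=G_k\). The state \(\sigma^{s^\frown j}\) will come
from \(\sigma^s\) by Claim~\ref{clm:step}; we call this a \emph{\(j\)-step}. The
letters above level \(m\) therefore never change. For \(s\) of length \(n\), we
maintain two conditions:
\begin{enumerate}[label=(\alph*)]
\item \(C_{a_t}\in\sigma^s_i\) for all \(t<n\) and \(i\in\{0,\ell,m\}\);
\item every level-\(m\) letter chosen at an \(m\)-step along \(s\) is available at
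 \(\sigma^s_m\).
\end{enumerate}

Suppose that the states for the sequences of length \(n\) are defined. Choose
\(a_n\) above all earlier numbers and all these sets \(u^s\), so that for every
\(s\) of length \(n\),
\[
 p(c_{u^s})(a_t,a_n)=\varepsilon\quad(t<n),\qquad
 C_{a_n}\in\sigma^s_\ell\cap\sigma^s_m.
\]
Each of these finitely many requirements holds for \(\U\)-almost all choices. For
the first kind this is (a) with \(i=0\), and for the second it holds because
\(\sigma^s\) has type \(\tau\). By continuity, choose \(N_n>a_n\) so that, for all
these \(s\) and all \(w\subseteq\N\),
\begin{equation}\label{eq:freeze}
 w\cap[0,N_n)=u^s\quad\Longrightarrow\quad
 p(c_w)(a_t,a_n)=\varepsilon\quad(t<n).
\end{equation}
Apply Claim~\ref{clm:step} to \(\sigma^s\) with \(N=N_n\), once for \(j=\ell\) and
once for \(j=m\). Take \(K_\ell=\bigcap_{t\le n}C_{a_t}\). Let \(K_m\) be the
intersection of \(K_\ell\) with the sets \(G_{m-1}(b,b_{m+1},\ldots,b_k)\) for the
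finitely many letters \(b\) in (b), and let the other \(K_i\) be \(S\). This
preserves (a) and (b).

It remains to specify the level-\(m\) letter chosen at an \(m\)-step. Number the
\(m\)-steps along a sequence \(0,1,2,\ldots\). At step number \(t\), if
\(g(t')=g(t)\) for some \(t'<t\), repeat the letter of step \(t'\), as (b) permits.
Otherwise choose a letter different from those of the earlier \(m\)-steps. This
completes the construction. Put \(A=\{a_n:n\in\N\}\).

\step{Choice of the coloring.}
Given \(f\), choose \(n_0<n_1<\cdots\) with \(a_{n_{t+1}}\ge f(a_{n_t+1})\), and put
\[
 I_t=[a_{n_t+1},a_{n_{t+1}}].
\]
Let \(\theta\in\{\ell,m\}^\N\) have the value \(m\) exactly at the places \(n_t\),
and let \(w=\bigcup_nu^{\theta\restr n}\). By \eqref{eq:freeze}, \(A\) is
homogeneous for \(p(c_w)\). We check that \(c_w\) is \(f\)-hard with the blocks
\(I_t\).

The piece \(w\cap[a_n,a_{n+1})\) equals
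\(u^{\theta\restr(n+1)}\setminus u^{\theta\restr n}\), so its \(\pi\)-value is
\(b^{\theta\restr n}_{\theta(n)}\). Let \(\kappa_t\in\Sigma_m\) be the letter chosen
at \(m\)-step number \(t\) along \(\theta\). Then \(\kappa_t=\kappa_{t'}\) exactly
when \(g(t)=g(t')\), so each row has its own letter. The pieces inside \(I_t\) have
level \(\ell\). The piece between \(I_t\) and \(I_{t+1}\) has \(\pi\)-value
\(\kappa_t\), because \(\ell\)-steps do not change the level-\(m\) letter. No piece
has level above \(m\). Hence, for \(x\in I_t\) and \(y>x\),
\[
 \pi(w\cap[x,y))\quad
 \begin{cases}
  \text{has level at most }\ell,&\text{if }y\in I_t,\\
  \text{equals }\kappa_t,&\text{if \(y\) lies in a later block}.
 \end{cases}
\]

To verify Definition~\ref{def:hard}, it is enough to consider an infinite
homogeneous set \(Z\subseteq\bigcup_tI_t\). Suppose that two points \(x<y\) of
\(Z\) share a block other than that of \(\min Z\). For \(z\in Z\) in a later block,
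\eqref{eq:cw} gives \(c_w(\min Z,x,y)=0\) and \(c_w(x,y,z)=1\), a contradiction.
After deleting finitely many points, we may thus assume that \(Z\) has at most one
point in each block. Suppose now that infinitely many rows contain two points of
\(Z\). Choose \(x<y\) in \(Z\) from one row, then \(y'>x\) in \(Z\) from a row with a
larger letter, and finally \(z\in Z\) above \(y\) and \(y'\). Then
\(c_w(x,y,z)=0\) and \(c_w(x,y',z)=1\), again a contradiction.
\end{proof}

\subsection{\texorpdfstring{The second response \(B\)}{The second response}}

\begin{proposition}\label{prop:second}
Let \(R\subseteq\N\) be infinite and let \(\beta:[R]^\N\to\X\) be Borel. There is
\(f:\N\to\N\) such that, for every \(f\)-hard \(c\) and every \(d\in\Ccal^2_2\),
there is a \(d\)-homogeneous \(B\in[R]^\N\) for which \(\beta(B)\) is not almost
homogeneous for \(c\).
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:large}, and write \(W^*=\{x\in M:J_x\subseteq W\}\) for
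\(W\subseteq\N\).

\step{Choice of \(f\).}
Fix \(h\in\N\). For each \(d\in\Ccal^2_2\) and \(\varphi:\N\to[0,h]\), Ramsey's
theorem and Lemma~\ref{lem:large}(1) give a large \(d\)-homogeneous set
\(F\subseteq[h,\infty)^*\) on which \(\varphi\) is constant. A given \(F\) serves an
open set of pairs \((d,\varphi)\). By compactness, finitely many sets \(F\) serve
all pairs. Choose \(f(h)\) so that they all lie in \([h,f(h)]^*\).

Now let \(c\) be \(f\)-hard, with blocks \(I_t\) and rows \(W_i\), and fix \(d\). In
the rest of the proof, homogeneity refers to \(d\). Call a set \emph{short} if it is
large, homogeneous, and included in some \(I_t^*\). It suffices to find large sets
\(F_0<F_1<\cdots\) with homogeneous union \(B\) such that either
\begin{enumerate}[label=(\roman*)]
\item every \(F_n\) is short, or
\item \(F_n\subseteq W_{i_n}^*\) for pairwise distinct indices \(i_n\).
\end{enumerate}
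Indeed, by Lemma~\ref{lem:large}(2), \(\beta(B)\) then has two points in each of
infinitely many blocks or in each of infinitely many rows.

\step{One ultrafilter for each row.}
Fix \(i\), and consider the sets that include only finitely many short subsets of
\(W_i^*\). No finite family of them covers \(\N\): by the choice of \(f\), for every
sufficiently late block \(I_t\subseteq W_i\), some member of a given finite cover
includes a short subset of \(I_t^*\). So some ultrafilter \(\V_i\) on \(\N\) contains
none of these sets. It is nonprincipal, it contains \(W_i^*\), and each of its members
includes a short subset of \(W_i^*\).

\step{Building a homogeneous union.}
For a nonprincipal ultrafilter \(\V\) on \(\N\), let \(\delta=\delta(\V)\) be the
color for which \(\{x:(\forall^\V y)\ d(x,y)=\delta\}\in\V\). Start with any subset
\(X_0\in\V\) of this set. After choosing a nonempty finite \(F_n\subseteq X_n\),
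homogeneous in color \(\delta\), put
\begin{equation}\label{eq:glue}
 X_{n+1}=\{y\in X_n:y>\max F_n\text{ and }d(x,y)=\delta\text{ for all }x\in F_n\}.
\end{equation}
Each \(X_n\) belongs to \(\V\), and \(\bigcup_nF_n\) is homogeneous in color
\(\delta\). Taking the \(F_n\) to be singletons shows that every member of \(\V\)
includes an infinite homogeneous set of color \(\delta(\V)\).

Suppose that, for some \(i\), every member of \(\V_i\) includes a short set of color
\(\delta(\V_i)\). Then the recursion \eqref{eq:glue} for \(\V_i\) gives (i).

Otherwise, for each \(i\), some \(E_i\in\V_i\) includes no short set of color
\(\delta(\V_i)\). Then every \(X\in\V_i\) includes large homogeneous subsets of
\(W_i^*\) of both colors. For the color \(1-\delta(\V_i)\), take a short subset of
\(X\cap E_i\cap W_i^*\); this is where we use that \(d\) has only two colors. For the
color \(\delta(\V_i)\), take a large initial segment of an infinite homogeneous subset
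of \(X\cap W_i^*\) of that color. Put
\[
 \V=\{X\subseteq\N:(\forall^\U i)\ X\in\V_i\}.
\]
This is a nonprincipal ultrafilter, and each of its members belongs to infinitely
many \(\V_i\). At every stage of \eqref{eq:glue} for \(\V\), we can therefore choose a
large set \(F_n\subseteq X_n\cap W_{i_n}^*\) of color \(\delta(\V)\) with a new index
\(i_n\). This gives (ii).
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:negative}
Let \(k\ge1\). Let \(\alpha_1:\Ccal^3_2\to\Ccal^2_k\) be Baire measurable, let
\(\alpha_2:\Ccal^3_2\times\X\to\Ccal^2_2\) be arbitrary, and let
\(\Gamma:(\X)^2\to\X\) be such that \(\Gamma(A,\cdot)\) is Borel for each \(A\). Then
there are \(c\in\Ccal^3_2\) and \(A,B\in\X\) such that \(A\) is homogeneous for
\(\alpha_1(c)\), \(B\) is homogeneous for \(\alpha_2(c,A)\), and \(\Gamma(A,B)\) is not
almost homogeneous for \(c\). In particular,
\[
 \Hom^2_k;\Hom^2_2\not\longrightarrow_{\BT}\Hom^3_2.
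\]
\end{theorem}
\begin{proof}
Take \(Y_0,Y_1,\Psi_0,\Psi_1\) from Lemma~\ref{lem:copies} for \(\alpha_1\). The
product coloring
\[
 p(c)=\bigl(\alpha_1(\Psi_0(c)),\alpha_1(\Psi_1(c))\bigr)
\]
has \(k^2\) colors and depends continuously on \(c\). Let \(A\) be given by
Proposition~\ref{prop:first}, with \(k^2\) in place of \(k\). By Galvin--Prikry, there
are an infinite \(R\) and \(i\in\{0,1\}\) such that
\[
 \beta(B)=\Gamma(A,B)\cap Y_i
\]
is infinite for all \(B\in[R]^\N\). Take \(f\) from Proposition~\ref{prop:second} for
this \(\beta\). Choose an \(f\)-hard \(c'\) such that \(A\) is homogeneous for
\(p(c')\), and put \(c=\Psi_i(c')\). Then \(A\) is homogeneous for \(\alpha_1(c)\).

Proposition~\ref{prop:second}, applied to \(c'\) and \(d=\alpha_2(c,A)\), gives a
\(d\)-homogeneous \(B\in[R]^\N\) such that \(\beta(B)\) is not almost homogeneous for
\(c'\). Since \(c\) and \(c'\) agree on \([Y_i]^3\), the infinite set \(\beta(B)\) is not
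almost homogeneous for \(c\). Neither is its superset \(\Gamma(A,B)\).
\end{proof}

\section{Stage count}\label{sec:count}

\begin{corollary}
A sequential composition of \(n\ge1\) copies of \(\Hom^2_2\) admits a Borel--Tukey
morphism to \(\Hom^3_2\) if and only if \(n\ge3\).
\end{corollary}
\begin{proof}
A morphism with \(n\) stages gives one with \(n+1\) stages, by adding a constant query
and ignoring its response. Theorem~\ref{thm:three} thus covers every \(n\ge3\), and
Theorem~\ref{thm:negative} with \(k=2\) rules out \(n\le2\).
\end{proof}

\end{document}
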